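\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Generic unions of curves]{Generic unions of curves on a projective variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in all large degrees, the Hilbert function of a generic union of curves moving in free families on a smooth polarized variety of dimension $n\geq 3$. Under a transversality hypothesis it is the expected one, for any number of curves, as soon as the curves satisfy a linear inequality against divisors. If the inequality is reversed for one divisor, defective unions exist in every large degree. In particular, the theorem of Hartshorne and Hirschowitz on generic lines holds in large degree on every smooth variety of Picard number one and dimension at least three which is covered by lines.
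\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n$ and let $L$ be an ample line bundle on $X$. A subscheme $Y\subset X$ has {\it maximal rank in degree $d$} if the map $H^0(X,L^d)\to H^0(Y,L^d)$ is injective or surjective. Hartshorne and Hirschowitz \cite{HH} proved that generic lines in $\PP^n$, $n\geq3$, have maximal rank in every degree (see \cite{AC} for another proof in $\PP^3$). For fat points the ambient space need not be $\PP^n$: by the asymptotic theorem of Alexander and Hirschowitz \cite{AH}, on any $(X,L)$ the generic unions of points of bounded multiplicity have maximal rank in all degrees $d\geq d_0$, where $d_0$ does not depend on the number of points.

For curves, the results known to us concern particular ambient spaces. Larson \cite{Lar} proved the Maximal Rank Conjecture for one general curve in $\PP^n$. Ballico \cite{B1} proved maximal rank for a wide class of generic unions of non-special curves in $\PP^n$, $n\geq 4$; in $\PP^3$ he found exceptions and predicted that there are only finitely many. He also settled several cases for lines in products of projective spaces \cite{B2}. The usual method is to move many curves into a well understood divisor and to use induction. On an arbitrary variety no such divisor is at hand.

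Here we ask for the analogue, for curves, of the theorem of Alexander and Hirschowitz. Let $n\geq3$, let $\cC_1,\dots,\cC_k$ be free families of smooth curves on $X$ (Definition \ref{free}), of degrees $e_j$ and genera $g_j$, and let $Y$ be the union of $s_j$ generic curves of $\cC_j$, for $j=1,\dots,k$. For large $d$, maximal rank means
\[
h^0(I_Y\otimes L^d)=\max\Big\{h^0(L^d)-\sum_j s_j(e_jd+1-g_j),\ 0\Big\}.\tag{$*$}
\]
It turns out that $(*)$ is governed by the following condition on the curves $C$ of each family:
\[
\frac{C\cdot D}{C\cdot L}<n\,\frac{L^{n-1}\cdot D}{L^n}\quad\text{for every pseudoeffective class } D\neq0.\tag{$**$}
\]
This is automatic when $X$ has Picard number one. The same inequality occurs in the numerical criteria for inverse Hessian equations in K\"ahler geometry \cite{LS,DP}, although we make no use of them.

We assume that each family contains two curves (three if $n=3$) which pass through a point with independent tangent directions and meet nowhere else. Our main result (Theorem \ref{main4} for $n\geq4$, Theorem \ref{main3} for $n=3$) is that
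\begin{center}
{\it $(**)$ implies $(*)$ for all $d\geq d_0$ and all $s_1,\dots,s_k$.}
\end{center}
Conversely, if the opposite strict inequality holds for some $D$, then $(*)$ fails in every large degree (Proposition \ref{converse}). The assumption on intersecting curves cannot be omitted (Example \ref{double}). We do not decide the case in which $(**)$ holds only weakly, and we do not compute $d_0$. The theorem applies to the lines on any smooth variety of Picard number one covered by lines, such as a quadric, a Grassmannian or a cubic threefold (Corollary \ref{lines}). It also confirms Ballico's prediction for curves of bounded degree (Corollary \ref{finite}).

The proof has two parts. We first show that $H^0(X,L^d)$, and many of its subspaces, are semistable with respect to restriction to a generic curve. Then the stationarity argument of \AA dlandsvik \cite{Ad}, Nenashev \cite{Ne} and Blomenhofer and Casarotti \cite{BC} bounds any defect by $O(d^2)$; semistability replaces the irreducible group action of \cite{BC}. Second, we degenerate small groups of curves, each in two different ways, and show that any defect could be increased beyond this bound. For $n\geq4$ the degenerate schemes are the nodal curves with an embedded point of \cite{HH}, studied as {\it sundials} by Carlini, Catalisano and Geramita \cite{CCG}. For $n=3$ we need thicker ones.

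\section{Notation and basic facts}

We keep $X$, $L$ and $n\geq3$ as above, and we put $V=H^0(X,L^d)$ and $N=\dim V$. For a subspace $U\subset V$ and a subscheme $Z$, we write $U(-Z)$ for the space of sections in $U$ which vanish on $Z$. For a smooth curve $C$, the scheme defined by $I_C^m$ is denoted $mC$.

\begin{defn}\label{free}
A {\it free family} is a closed subvariety $\cC\subset T\times X$, with $T$ smooth and irreducible, such that both projections of $\cC$ are smooth and the fibres $C_t$ over $T$ are connected curves. In particular the tangent space of $T$ at $t$ generates the normal bundle of $C_t$.
\end{defn}

\begin{defn}
A {\it cross} is a union of two curves of $\cC$ which meet at exactly one point, with distinct tangents. If $n\geq4$, a {\it star} is a cross. If $n=3$, a {\it star} is a union of three curves of $\cC$ which pass through a point with independent tangents and have no other intersections. The common point is the {\it centre}. A free family is {\it admissible} if it has a star and satisfies $(**)$.
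\end{defn}

\begin{rem}\label{general}
Crosses and stars are parametrized by open subsets of $\cC\times_X\cC$ or $\cC\times_X\cC\times_X\cC$. We fix an irreducible component of each, and the word ``general'' refers to it. Since the projections to $\cC$ are smooth, each branch of a general cross or star, marked by the centre, is a general point of $\cC$. Since $\cC\to X$ is smooth, a general curve, cross or star misses any given closed set of codimension two. By generic smoothness it meets any given prime divisor transversally, at smooth points of both.
\end{rem}

Until the end of Section \ref{sec3} we fix admissible families $\cC_1,\dots,\cC_k$, and $d$ is large. We set
\[
r_j=e_jd+1-g_j,\qquad R=r_1+\dots+r_k .
\]
Unless otherwise stated, constants depend only on $X$, $L$ and the families. By compactness, $(**)$ gives $\kappa<1$ such that
\begin{equation}\label{kappa}
(C\cdot D)\,L^n\leq\kappa\, n\,(C\cdot L)(L^{n-1}\cdot D)
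\end{equation}
for all our curves $C$ and all effective divisors $D$. We also fix an integer $c$ such that $L^c$ is very ample, $cL-K_X$ is ample, and $I_Y\otimes L^c$ is globally generated for every curve, cross or star $Y$ of the families.

\begin{defn}
Given one of the families, let $\cH_b$ be the closure in the Hilbert scheme of the set of unions of $b$ disjoint curves of the family. A {\it $(b,\ell)$-pair} on a star $G$ consists of $Z,Z'\in\cH_b$, supported on $G$, such that $(I_Z+I_{Z'})/I_Z$ has finite length $\ell$. We always write
\[
A=Z\cap Z',\qquad B=Z\cup Z' .
\]
\end{defn}

For a pair in $\cC_j$, the Hilbert polynomials of $A$, $Z$, $B$ are $br_j-\ell$, $br_j$, $br_j+\ell$. So, if $d$ is large in terms of $b$ and $\ell$, then $V$ surjects onto the sections of $L^d$ on each of these schemes, and these are the numbers of conditions imposed. For every $W\subset V$ we have
\begin{equation}\label{sub}
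\dim W(-A)+\dim W(-B)\geq\dim W(-Z)+\dim W(-Z'),
\end{equation}
because $W(-Z)\cap W(-Z')=W(-B)$ and $W(-Z)+W(-Z')\subset W(-A)$.

\begin{lem}\label{pairs}
\begin{itemize}
\item[(i)] If $n\geq4$, every star $G$ carries a $(2,1)$-pair with $I_G^2\subset I_B$.
\item[(ii)] If $n=3$ and $m\geq1$, a general star $G$ carries a $\big(3\binom{m+1}2,\ell_m\big)$-pair with $I_G^{6m}\subset I_B$. Here $\ell_m$ depends only on $m$, $\ell_1=1$ and $\ell_m\geq m^3/24$.
\end{itemize}
\end{lem}

\begin{proof}
(i) This is the degeneration of \cite{HH,CCG}. Let $G=C_1\cup C_2$ have centre $p$, and let $v\in T_pX$ lie outside the plane $T_pG$. By freeness we can move $C_2$ so that one of its points leaves $p$ with velocity $v$. The moved curve is disjoint from $C_1$. Let $Z_v$ be the limit of the unions. Then $I_G/I_{Z_v}$ has length one, and every $f\in I_{Z_v}$ has $df_p(v)=0$. Hence $I_{Z_v}=\{f\in I_G: df_p(v)=0\}$. As $n\geq 4$, there are $v,v'$ independent modulo $T_pG$, and we take $Z_v,Z_{v'}$.

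(ii) is proved in the Appendix.
\end{proof}

For $s=(s_1,\dots,s_k)$ let $Y_s$ be the union of $s_j$ general curves of each $\cC_j$; these curves are disjoint. Let $\one_j$ be the $j$-th unit vector. For $U\subset V$ we denote by $h^0_U(s)$ and $h^1_U(s)$ the dimensions of the kernel and of the cokernel of $U\to H^0(Y_s,L^d)$, so that
\begin{equation}\label{euler}
h^0_U(s)-h^1_U(s)=\dim U-\sum s_jr_j .
\end{equation}
We put
\[
\rho_j(U,s)=h^0_U(s)-h^0_U(s+\one_j),\qquad \rho(U,s)=\sum_j\rho_j(U,s),
\]
and $\rk_jU=\rho_j(U,0)$. Thus $\rho_j(U,s)\leq r_j$ is the rank of the restriction of $U(-Y_s)$ to a general curve of $\cC_j$. It is non-increasing in $s$ and non-decreasing in $U$. It is positive exactly when $h^0_U(s)>0$, since the curves of $\cC_j$ sweep out a dense subset of $X$.

\begin{defn}
We say that $(U,s)$ is {\it defective} if $h^0_U(s)>0$ and $h^1_U(s)>0$. We say that $U$ is {\it semistable} if
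\[
\dim U'\leq\frac{\rk_jU'}{r_j}\,\dim U\qquad\text{for all subspaces } U'\subset U \text{ and all } j.
\]
\end{defn}

The next two lemmas adapt the argument of \cite{Ad,Ne,BC}.

\begin{lem}\label{stat}
Let $\varphi$ be a linear map defined on $U$. Suppose that, for each $j$ with $s_j>0$, the generic dimension of $\varphi(U(-Y_s))$ is unchanged when $s$ is replaced by $s+\one_j$, or when it is replaced by $s-\one_j$. Then the subspace $\varphi(U(-Y_s))$ does not depend on the general $Y_s$.
\end{lem}

\begin{proof}
Take one of the curves of $Y_s$, say in $\cC_j$. In the second case we may omit it without changing the subspace. In the first case we may add a new general curve and then omit the old one. So the subspace does not depend on any one of the curves.
\end{proof}

\begin{lem}\label{window}
Let $U$ be semistable and let $(U,s)$ be defective. Then:
\begin{itemize}
\item[(i)] $\rho(U,s+\one_j)<\rho(U,s)$ for some $j$, and $\rho(U,s-\one_j)>\rho(U,s)$ for some $j$ with $s_j>0$;
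\item[(ii)] $h^0_U(s)\leq R^2$ and $h^1_U(s)\leq R^2$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Suppose that one of the two assertions fails, and write $\rho_i=\rho_i(U,s)$. By Lemma \ref{stat}, the restriction of $U(-Y_s)$ to a general curve of any $\cC_i$ does not depend on $Y_s$. So the sum $U'$ of the spaces $U(-Y_s)$, over general $Y_s$, has $\rk_iU'=\rho_i$. Also $U'(-Y_s)=U(-Y_s)$. By monotonicity, $\rho_i(U',s')=\rho_i$ whenever $0\leq s'\leq s$. With $\theta=\min_i\rho_i/r_i\in(0,1]$ we get
\[
\dim U'=\sum s_i\rho_i+h^0_U(s)\geq\theta\big(\dim U+h^1_U(s)\big)>\theta\dim U,
\]
which contradicts semistability.

(ii) We have $0\leq\rho\leq R$. By (i), after adding at most $R$ suitable curves the pair is no longer defective. Since $h^1$ has not decreased, $h^0$ has become zero, and each curve lowered it by at most $R$. Removing curves gives the bound for $h^1$ in the same way.
\end{proof}

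\begin{lem}\label{pde}
Let $U\subset V$.
\begin{itemize}
\item[(i)] For every $j$ we have $\dim U\leq(\rk_jU)^2\,O(d^{n-2})$. If $n=3$, then $\dim U\leq(\rk_jU)^3$.
\item[(ii)] If $U$ does not surject onto the $a$-jets of $L^d$ at a general point, then $\dim U\leq a\,O(d^{n-1})$.
\end{itemize}
\end{lem}

\begin{proof}
Trivialize $L$ locally. At any point, the initial forms of the elements of $U$ span a space of dimension $\dim U$, and have degree at most $M=c^{n-1}(L^n)d$. If a holomorphic differential operator kills $U$, its principal symbol at the point kills these forms.

(i) Near the centre of a star of $\cC_j$, each branch is a leaf of a local foliation by curves of $\cC_j$, by freeness. Let the vector field $\xi$ generate one of these foliations. The restriction of $U$ to any leaf has dimension at most $\rho=\rk_jU$. So the functionals $F\mapsto(\xi^iF)(x)$, $0\leq i\leq\rho$, are dependent at each point $x$, and on a dense open set $U$ is killed by a monic polynomial in $\xi$ of order at most $\rho$ with holomorphic coefficients. Hence, at a suitable point and in suitable coordinates, all initial forms have degree less than $\rho$ in each of two variables, and in each of the three if $n=3$.

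(ii) On some open set, $U$ is killed by an operator of order $a'\leq a$ with nowhere zero symbol. The symbol maps the polynomials of degree at most $M$ onto those of degree at most $M-a'$, so its kernel has dimension at most $a(M+1)^{n-1}$.
\end{proof}

Finally we recall what we need about multiplier ideals. If $f$ is a log resolution of an ideal sheaf $\mathfrak a$ on $X$, and $\mathfrak a$ pulls back to $\cO(-F)$, then $\cJ(\mathfrak a)=f_*\cO(K_f-F)$, where $K_f$ is the relative canonical divisor. This construction is local on $X$.

\begin{thm}[{\cite[Chapter 9]{Laz}}]\label{mult}
\begin{itemize}
\item[(i)] If $f^*(dL-K_X)-F$ is nef and big, then $H^i(X,\cJ(\mathfrak a)\otimes L^d)=0$ for $i>0$.
\item[(ii)] $\cJ(I_C^{m+n-2})=I_C^m$ for a smooth curve $C$ and $m\geq 1$.
\item[(iii)] $\cJ(\mathfrak a^{m+n-1})\subset\mathfrak a^m$ for $m\geq1$.
\end{itemize}
\end{thm}

\section{Semistability}

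The aim of this section is Proposition \ref{semi}. We begin with a vanishing lemma, which is where $(**)$ enters. As in the work on Seshadri constants at very general points \cite{EKL,Ku}, we use that a curve which obstructs positivity must move with the configuration.

\begin{lem}\label{vanish}
Let $Y_0$ be a cross, let $X'$ be the blow-up of $X$ along $Y_0$, with exceptional divisor $E$, and let $P=\delta L-m_0E$, where $\delta$, $m_0$ are integers with $\delta\geq cm_0>0$. Let $Y_1,\dots,Y_u$ be very general curves or stars of our families, and let $1\leq m_1,\dots,m_u\leq\mu$ be integers. Put $w=\sum_{i\geq1} w_i\,(L\cdot Y_i)$, where $w_i=m_i^{n-1}$ for a curve and $w_i=(2m_i)^{n-1}$ for a star. Suppose that
\[
\text{\rm(a)}\ \ P^n>n\delta w,\qquad\qquad\text{\rm(b)}\ \ (\delta-cm_0)^{n-1}L^n>\kappa nw .
\]
Then $H^1\big(X,\cJ(\prod_{i\geq0}I_{Y_i}^{m_i})\otimes L^d\big)=0$ for $d\geq\delta+nc\mu+c$.
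\end{lem}

\begin{proof}
The $Y_i$ are disjoint, and we regard those with $i\geq1$ as lying in $X'$. The classes $cL-E$ and $P$ are nef.

{\it Step 1. Let $X_0$ be $X'$ or the strict transform of a prime divisor $D\subset X$. If the $Y_i$ are general with respect to $X_0$, then for $l\gg0$ some non-zero section of $lP|_{X_0}$ lies in $\prod_{i\geq1}I_{Y_i}^{lm_i}\cO_{X_0}$.}

Let $X_0=X'$. We ask for vanishing to order $lm_i$ along $Y_i$ if it is a curve, and to order $2lm_i$ along each branch if it is a star. This suffices: in local coordinates at the centre the branches are axes, and a monomial of order $2a$ along each of them lies in $I_{Y_i}^a$. The conormal bundle of any of our curves $C$ embeds in $\cO_C^{n-1}$, so vanishing to order $a$ along $C$ imposes at most $(l\delta\,L\cdot C+1)\binom{a+n-2}{n-1}$ conditions. The total is at most $\delta w\,l^n/(n-1)!+o(l^n)$, whereas $h^0(lP)=P^nl^n/n!+o(l^n)$. So (a) gives the section.

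If $X_0$ is a divisor, we ask for order $lm_i$ at each of the $Y_i\cdot D$ transversal points of $Y_i\cap X_0$. This is possible because, by \eqref{kappa} and (b),
\[
\sum w_i\,(Y_i\cdot D)\leq\kappa nw\,\frac{L^{n-1}\cdot D}{L^n}<(\delta-cm_0)^{n-1}L^{n-1}\cdot D\leq P^{n-1}\cdot X_0 .
\]

{\it Step 2.} Let $\Gamma\subset X'$ be an irreducible curve lying in no $Y_i$, $i\geq1$, and let $\Gamma\cdot Y_i$ be the degree of the divisor defined by $I_{Y_i}$ on its normalization. Note that $\Gamma\cdot Y_i\leq c\,L\cdot\Gamma$. We claim that
\begin{equation}\label{nef}
(P+nc\mu L)\cdot\Gamma\geq\sum_{i\geq1}m_i\,(\Gamma\cdot Y_i).
\end{equation}

Let $T_i$ be the parameter space of $Y_i$. Suppose that the configurations for which \eqref{nef} fails do not lie in a countable union of proper closed subsets of $\prod T_i$. The Hilbert scheme has countably many components. Hence there are an irreducible variety $Q$, \'etale over $\prod T_i$, a smooth projective family of connected curves $\cG\to Q$, and a map $\phi:\cG\to X'$ which on each fibre is the normalization of a curve violating \eqref{nef}. Shrinking $Q$, we may assume that all the numbers in \eqref{nef} are constant.

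Let $X_0$ be the closure of $\phi(\cG)$. Since $P$ is nef, the curves meet some $Y_i$. By Remark \ref{general}, the image of $X_0$ in $X$ has codimension at most one, and Step 1 applies to $X_0$.

At a general point $x\in\cG$, the differential of $\phi$ maps onto the tangent space of $X_0$. The space $T_x\cG$ is the sum of the preimages of the tangent spaces of the factors $T_i$. So there is a set $S$ of at most $n$ indices for which these preimages already map onto the tangent space of $X_0$. Let $\cG_S$ be the component through $x$ of the locus on which the $Y_i$ with $i\notin S$ are constant. Then $\cG_S$ dominates $X_0$.

Take the section given by Step 1 for the configuration under $x$. It is non-zero on some curve $\Gamma$ of $\cG_S$. Therefore $P\cdot\Gamma\geq\sum_{i\notin S}m_i(\Gamma\cdot Y_i)$. The terms with $i\in S$ add up to at most $nc\mu\,L\cdot\Gamma$. So $\Gamma$ satisfies \eqref{nef}, a contradiction.

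{\it Step 3.} On a log resolution dominating $X'$, let $F_i$ be the divisor of $I_{Y_i}^{m_i}$. The class $P+nc\mu L-\sum_{i\geq1}F_i$ is non-negative on the curves lying over some $Y_i$, $i\geq1$, because $cm_iL-F_i$ is nef. It is non-negative on all other curves by \eqref{nef}. Since $(d-\delta-nc\mu)L-K_X$ is ample on $X$, Theorem \ref{mult} (i) applies.
\end{proof}

\begin{prop}\label{semi}
There is $\gamma>0$ such that the following holds for all large $d$. Let $G_1,\dots,G_q$ be very general stars, $q\geq0$, and let $1\leq a_i\leq\sqrt d$ be integers with $\sum a_i^{n-1}\leq\gamma d^{n-1}$. Let $B_i$ be subschemes such that $I_{G_i}^{a_i}\subset I_{B_i}$ and each map $V\to H^0(B_i,L^d)$ is onto. Then $V\to\bigoplus H^0(B_i,L^d)$ is onto, and every subspace $U$ with
\[
V(-B_1-\dots-B_q)\subset U\subset V
\]
is semistable.
\end{prop}

\begin{proof}
It is enough to check the inequality defining semistability for one family at a time; we drop the index $j$. Fix a cross $Y_0=C_1\cup C_2$ of this family and a rational $\varepsilon>0$, small in terms of the constants. In particular we require $c\varepsilon<1$ and $(1-c\varepsilon)^{n-1}>\kappa$. With $E$ as in Lemma \ref{vanish}, put
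\[
v=(L-\varepsilon E)^n,\qquad\eta=\varepsilon^n/8,\qquad m=\lfloor\varepsilon d\rfloor,\qquad m'=\lfloor\sqrt d\rfloor .
\]
Then $2\eta<(1-c\varepsilon)^nL^n\leq v\leq L^n$. Consider the scheme
\[
\Sigma=\Sigma_0\cup m'C'_1\cup\dots\cup m'C'_h,\qquad \Sigma_0=mC_1\cup mC_2,
\]
where the $C_i'$ are very general curves of the family and
\[
h=\left\lfloor\frac{(v-2\eta)\,d^{n-1}}{ne\,(m')^{n-1}}\right\rfloor .
\]

{\it Step 1. The map $U\to H^0(\Sigma,L^d)$ is onto.}
Apply Lemma \ref{vanish} with exponent $m+n-2$ on $Y_0$, exponent $m'+n-2$ on the $C_i'$ and exponent $a_i+n-1$ on $G_i$. Take $\mu=m'+n$ and $\delta=d-nc\mu-c$. Choose $\gamma$ so small that the stars contribute at most $\eta d^{n-1}$ to $nw$. Then
\[
nw\leq(v-\eta+o(1))\,d^{n-1},\qquad P^n=(v+o(1))\,d^n,
\]
so (a) and (b) hold for large $d$. By Theorem \ref{mult}, the multiplier ideal defines $m'C_i'$ near $C_i'$, and near $G_i$ it defines a scheme $\widetilde B_i\supset B_i$. Near $Y_0$ it agrees with $I_{\Sigma_0}$ off the centre, so it is a subsheaf of finite colength of $I_{\Sigma_0}$, as $\Sigma_0$ has no embedded point. The map $H^0(\widetilde B_i,L^d)\to H^0(B_i,L^d)$ is onto, since the restriction from $V$ factors through it. Hence $V$ surjects onto $H^0(\Sigma,L^d)\oplus\bigoplus H^0(B_i,L^d)$. This proves Step 1 and the first assertion.

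{\it Step 2. The size of $\Sigma$.}
In local coordinates one sees that $I_{\Sigma_0}=I_{Y_0}^m$. As $L-\varepsilon E$ is nef,
\[
\dim V(-\Sigma_0)\leq h^0(X',dL-mE)=(v+o(1))\,d^n/n! .
\]
Write $\lambda(a)=h^0(aC,L^d)$ for a curve $C$ of the family. By Lemma \ref{fat} in the Appendix, $h\lambda(m')=(v-2\eta+o(1))\,d^n/n!$. Therefore
\begin{equation}\label{size}
h^0(\Sigma,L^d)\geq N-(2\eta+o(1))\,d^n/n! .
\end{equation}
In particular $\dim U\geq N/2$.

{\it Step 3.} Suppose that $U'\subset U$ has rank $\rho$ and $\dim U'>(\rho/r)\dim U$. Then $\rho>0$, and Lemma \ref{pde} (i) bounds $\rho/d$ from below. So $\dim U'\geq c'd^n$, with $c'>0$ independent of $\varepsilon$. Since $\varepsilon$ is small, Lemma \ref{pde} (ii) shows that $U'$ surjects onto the $2m$-jets at a general point.

The schemes $\Sigma$ form a flat family as the cross and the $C_i'$ vary, and the surjectivity in Step 1 is an open condition. So we may now take the cross and the $C_i'$ general with respect to $U'$.

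The scheme $mC_1\cap mC_2$ contains the point of multiplicity $m$ at the centre and is contained in the point of multiplicity $2m$. Thus it has length $\iota\geq m^n/n!$, and $U'$ surjects onto it. It follows that
\[
h^0(\Sigma_0,L^d)=2\lambda(m)-\iota,
\]
and that the rank of $U'$ on $\Sigma_0$ is at most the sum of its ranks on $mC_1$ and $mC_2$, minus $\iota$. So the corank of $U'$ on $\Sigma_0$ is at least the sum of its coranks on $mC_1$ and $mC_2$. By Step 1 and Lemma \ref{fat},
\begin{align*}
\dim U/U'&\geq\Big(1-\frac\rho r\Big)\Big(2\lambda(m)+h\lambda(m')-\frac{c_1}d\big(2m^{n+1}+h(m')^{n+1}\big)\Big)\\
&\geq\Big(1-\frac\rho r\Big)\Big(h^0(\Sigma,L^d)+\iota-2c_1\varepsilon m^n-O(d^{n-1})\Big).
\end{align*}
For small $\varepsilon$ we have $\iota-2c_1\varepsilon m^n\geq m^n/(2\,n!)=(4\eta+o(1))\,d^n/n!$. By \eqref{size}, the last factor is at least $N\geq\dim U$. This gives $\dim U'\leq(\rho/r)\dim U$, a contradiction.
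\end{proof}

\begin{rem}\label{many}
In particular $V$ is semistable. If $(V,s)$ is defective, then $\sum s_jr_j\geq N-R^2$ by Lemma \ref{window}. So, after renumbering the families, $s_1\geq c_2d^{n-1}$ for a constant $c_2>0$. In the next two sections all stars and pairs are taken in $\cC_1$.
\end{rem}

\section{The main theorem for $n\geq4$}

We first show that a pair with $\ell=1$ increases any defect. This holds for $n=3$ as well.

\begin{prop}\label{step}
Let $Z,Z'$ be a $(b,1)$-pair, let $U\to H^0(B,L^d)$ be onto, and let $s_1\geq b$. Then one of the spaces $U^*=U(-A)$, $U^*=U(-B)$ satisfies
\[
h^0_{U^*}(s-b\one_1)\geq h^0_U(s),\qquad h^1_{U^*}(s-b\one_1)\geq h^1_U(s),
\]
with at least one strict inequality.
\end{prop}

\begin{proof}
Let $W=U(-Y_{s-b\one_1})$. By semicontinuity, $W(-Z)$ and $W(-Z')$ have dimension at least $h^0_U(s)$. By \eqref{sub}, either $\dim W(-A)\geq h^0_U(s)+1$ or $\dim W(-B)\geq h^0_U(s)$. The codimensions of $U(-A)$ and $U(-B)$ in $U$ are $br_1-1$ and $br_1+1$. So, by \eqref{euler}, $U(-A)$ works in the first case and $U(-B)$ in the second.
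\end{proof}

\begin{thm}\label{main4}
Let $n\geq4$ and let $\cC_1,\dots,\cC_k$ be admissible families on $(X,L)$. There is $d_0$ such that $(*)$ holds for all $d\geq d_0$ and all $s_1,\dots,s_k$.
\end{thm}

\begin{proof}
Suppose that $d$ is large and $(V,s)$ is defective. Let $q=2R^2$, and take $(2,1)$-pairs on $q$ very general stars, as in Lemma \ref{pairs} (i). Since $q=O(d^2)$ and $n\geq4$, Proposition \ref{semi} applies with $a_i=2$, and $s_1\geq2q$ by Remark \ref{many}. Use Proposition \ref{step} once for each pair. We obtain a defective $(U,s')$, with $U\supset V(-B_1-\dots-B_q)$ and
\[
h^0_U(s')+h^1_U(s')>2R^2 .
\]
But $U$ is semistable, and this contradicts Lemma \ref{window} (ii).
\end{proof}

\section{The main theorem for $n=3$}\label{sec3}

On a threefold the number of curves has the same order as $R^2$, so a gain of one for each star is not enough. The pairs of Lemma \ref{pairs} (ii) use $O(m^2)$ curves each and have $\ell\geq m^3/24$. The following proposition lets us exploit them.

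\begin{prop}\label{bigstep}
Let $Z_i,Z_i'$, $1\leq i\leq q$, be $(b,\ell)$-pairs on disjoint stars, and let $U\to\bigoplus H^0(B_i,L^d)$ be onto. Suppose that $s_1\geq bq$ and that $h^0_U(s)$ and $h^1_U(s)$ both exceed $R\ell$. Put $s'=s-bq\one_1$. Then there is a subspace $U^*$, with $U(-B_1-\dots-B_q)\subset U^*\subset U$, such that $(U^*,s')$ is defective and
\[
\max\{h^0_{U^*}(s'),\ h^1_{U^*}(s')\}\geq(q/2-R)\,\ell .
\]
\end{prop}

\begin{proof}
Write $Y=Y_{s'}$, and write $h^i(W)$ and $\rho(W)$ for $h^i_W(s')$ and $\rho(W,s')$. Exchanging $Z_i$ with $Z_i'$ for some $i$, we may assume that
\[
U_0=U(-Z_1-\dots-Z_q)
\]
has the least $h^0$ among the $2^q$ possible choices. By semicontinuity and \eqref{euler}, both $h^0(U_0)$ and $h^1(U_0)$ exceed $R\ell$.

For $J\subset\{1,\dots,q\}$, define $U^J\supset U_0$ by replacing $Z_i$ with $A_i$ for $i\in J$, and define $U_J\subset U_0$ by replacing $Z_i$ with $B_i$ for $i\in J$. Put
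\[
u_i=h^0(U^{\{i\}})-h^0(U_0),\qquad v_i=h^0(U_0)-h^0(U_{\{i\}}).
\]
These numbers lie between $0$ and $\ell$. By \eqref{sub} and minimality, $u_i\geq v_i$. So one of the following cases occurs.

\smallskip
{\it Case 1}: $\sum u_i\geq q\ell/2$.

Starting from $J=\emptyset$, add indices to $J$ one at a time, as long as some index raises $\rho(U^J)$. We stop with $|J|\leq R$, and then $h^1(U^J)\geq h^1(U_0)-R\ell>0$.

Let $\varphi_i$ be the projection $V(-A_i)\to V(-A_i)/V(-Z_i)$. For $i\notin J$, the space
\[
M_i=\varphi_i\big(U^{J\cup\{i\}}(-Y)\big)
\]
has dimension $h^0(U^{J\cup\{i\}})-h^0(U^J)$, and this is at least $u_i$ because $U^{J\cup\{i\}}\supset U^{\{i\}}$. Every $\rho_j$ takes the same value on $U^J$ and on $U^{J\cup\{i\}}$. So this dimension is the same for $s'$ and for $s'+\one_j$. By Lemma \ref{stat}, $M_i$ does not depend on $Y$. Set
\[
U^*=\{F\in U^{\{1,\dots,q\}}:\ \varphi_i(F)\in M_i\text{ for all }i\notin J\}.
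\]
The map $U^*\to\bigoplus_{i\notin J}M_i$ has kernel $U^J$, and it is already surjective on $U^*(-Y)$. Hence $h^1(U^*)=h^1(U^J)>0$ and $h^0(U^*)\geq\sum_{i\notin J}u_i\geq(q/2-R)\ell$. Also $h^0(U^*)\geq h^0(U_0)>0$.

\smallskip
{\it Case 2}: $\sum(\ell-v_i)\geq q\ell/2$.

Now add indices to $J$ as long as some index lowers $\rho(U_J)$. Again $|J|\leq R$, and $h^0(U_J)\geq h^0(U_0)-R\ell>0$.

Let $\psi_i$ be the projection $V(-Z_i)\to V(-Z_i)/V(-B_i)$. For $i\notin J$, the space $M_i=\psi_i(U_J(-Y))$ has dimension at most $v_i$. As in Case 1, it does not depend on $Y$. Set
\[
U^*=\{F\in U_J:\ \psi_i(F)\in M_i\text{ for all }i\notin J\}.
\]
Then $h^0(U^*)=h^0(U_J)>0$. The maps $\psi_i$, $i\notin J$, are jointly surjective on $U_J$. So $U^*$ has codimension at least $\sum_{i\notin J}(\ell-v_i)$ in $U_J$, and \eqref{euler} gives $h^1(U^*)\geq(q/2-R)\ell$. Also $h^1(U^*)\geq h^1(U_0)>0$.
\end{proof}

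\begin{thm}\label{main3}
Let $n=3$ and let $\cC_1,\dots,\cC_k$ be admissible families on $(X,L)$. There is $d_0$ such that $(*)$ holds for all $d\geq d_0$ and all $s_1,\dots,s_k$.
\end{thm}

\begin{proof}
Let $\gamma_1=\min\{\gamma/72,\,c_2/7\}$, and fix an integer $m$ with
\[
\gamma_1m/48>(e_1+\dots+e_k)^2 .
\]
Suppose that $d$ is large and $(V,s)$ is defective. Put $q_1=\lfloor\gamma_1d^2\rfloor$ and $q_2=\lfloor\gamma_1d^2/m^2\rfloor$. By Lemma \ref{pairs} (ii) we can place $q_1$ pairs of type $(3,1)$, and $q_2$ pairs of type $(3\binom{m+1}2,\ell_m)$, on $q_1+q_2$ very general stars. Since $36q_1+36m^2q_2\leq\gamma d^2$, Proposition \ref{semi} applies. So all the spaces $U$, $U^*$ constructed below are semistable. We shall remove at most $6\gamma_1d^2+O(d)$ curves of $\cC_1$, which Remark \ref{many} allows.

First use Proposition \ref{step} for each of the $(3,1)$-pairs. We get a defective $(U,s')$ with $h^0_U(s')+h^1_U(s')\geq q_1$.

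Next we change $s'$ so as to make both terms large. Let $K=\lfloor q_1/(8R)\rfloor$, which has the order of $d$. Adding or removing at most $2K$ curves changes $h^0$ and $h^1$ by at most $q_1/4$.

Suppose that $h^0_U(s')\geq q_1/2$. By Lemma \ref{window} (i) we can add $K$ curves, each of which lowers $\rho$. Then $r_j-\rho_j\geq K/k$ for some $j$. After adding $K$ more curves, from $\cC_j$, we have $h^1\geq K^2/k$ and $h^0\geq q_1/4$.

Suppose instead that $h^1_U(s')\geq q_1/2$. Remove $K$ curves of $\cC_1$. Each removal raises $h^0$, so now $h^0\geq K$, and $\rho_1\geq K^{1/3}$ by Lemma \ref{pde} (i). After removing $K$ more, we have $h^0\geq K^{4/3}$ and $h^1\geq q_1/4$.

In both cases $h^0$ and $h^1$ now exceed $R\ell_m$, because $m$ is fixed and $d$ is large. Apply Proposition \ref{bigstep} to the remaining $q_2$ pairs. It gives a defective $(U^*,s'')$ for which $h^0$ or $h^1$ is at least
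\[
(q_2/2-R)\,\ell_m\geq(\gamma_1m/48-o(1))\,d^2>R^2 .
\]
This contradicts Lemma \ref{window} (ii).
\end{proof}

\section{Defective cases and applications}

\begin{prop}\label{converse}
Let $\cC$ be a free family, and suppose that
\[
\frac{C\cdot D}{C\cdot L}>n\,\frac{L^{n-1}\cdot D}{L^n}
\]
for some pseudoeffective $D$. Then, for every large $d$, the union of $s=\lfloor N/h^0(C,L^d)\rfloor$ generic curves of $\cC$ does not have maximal rank in degree $d$.
\end{prop}

\begin{proof}
By continuity and linearity we may assume that $D$ is a prime divisor. The union $Y$ meets $D$ in
\[
s\,(C\cdot D)=\frac{(C\cdot D)\,L^n}{n!\,(C\cdot L)}\,d^{n-1}+o(d^{n-1})>h^0(D,L^d)
\]
points. So $V$ does not surject onto $H^0(Y\cap D,L^d)$, while $H^0(Y,L^d)$ does. Thus $V\to H^0(Y,L^d)$ is not onto. Since $h^0(Y,L^d)\leq N$, it is not injective either.
\end{proof}

\begin{ex}
Let $X$ be the blow-up of $\PP^3$ at a point, with exceptional divisor $E$ and hyperplane class $H$. The strict transforms of the smooth conics through the point form a free family which has stars. The effective cone is spanned by $E$ and $H-E$. For $L=2H-E$, condition $(**)$ reads $1/3<3/7$ and $1/3<9/7$, so $(*)$ holds in large degree. For $L=3H-E$ and $D=E$ we find $1/5>3/26$, so the same curves give defective unions in every large degree.
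\end{ex}

\begin{ex}\label{double}
Let $X\to\PP^n$ be a double cover branched over a smooth hypersurface of degree $2a$, and let $L$ be the pull-back of $\cO(1)$. The smooth preimages of lines form a free family which satisfies $(**)$ but has no cross. The restriction map is the direct sum of the restriction maps to $s$ lines of $\PP^n$ in degrees $d$ and $d-a$. So it has both a kernel and a cokernel when
\[
\frac1{d-a+1}\binom{d-a+n}n<s<\frac1{d+1}\binom{d+n}n ,
\]
and such $s$ exist for all large $d$.
\end{ex}

\begin{cor}\label{lines}
Let $X\subset\PP^M$ be smooth, of dimension $n\geq3$ and of Picard number one. Fix a component of the Hilbert scheme of lines on $X$ whose lines cover $X$. There is $d_0$ such that, for all $d\geq d_0$ and all $s$, the union $Y$ of $s$ generic lines of this component satisfies
\[
h^0(X,I_Y(d))=\max\{h^0(X,\cO_X(d))-s(d+1),\ 0\}.
\]
\end{cor}

\begin{proof}
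The lines with globally generated normal bundle form a dense open subset $T$ of the component, and give a free family \cite[II.3]{Ko}. Condition $(**)$ reads $1<n$. It remains to find a star.

If only one line of the family passed through a general point, then $\cC\to X$ would be an open immersion. A divisor of $T$ would then sweep out a divisor of $X$ disjoint from the general line. This is impossible, as every non-zero effective divisor is ample. The case $n\geq4$ follows.

If $n=3$, then $X$ is a Fano threefold of index at least two with very ample fundamental class. So it is $\PP^3$, a quadric, or a del Pezzo threefold of degree $3$, $4$ or $5$. The first two cases are clear. In the others the lines form an irreducible family, with $6$, $4$, $3$ lines through a general point, respectively (see \cite{IP,KPS}). These lines are not coplanar: in its complete embedding $X$ contains no plane, and it is a cubic or is cut out by quadrics.
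\end{proof}

\begin{cor}\label{finite}
For admissible families $\cC_1,\dots,\cC_k$, the union $Y_s$ has maximal rank in every degree for all but finitely many $s$. In particular, for given $n\geq3$ and $e$, only finitely many types of generic unions of smooth connected curves of degree at most $e$ in $\PP^n$ fail to have maximal rank.
\end{cor}

\begin{proof}
For each of the finitely many degrees $d<d_0$, no non-zero section of $L^d$ vanishes on $h^0(L^d)$ general curves. This proves the first assertion. The curves of the second assertion lie in finitely many irreducible families invariant under $PGL_{n+1}$, and the smooth loci of these families are free. The stabilizer of a point $p$ is transitive on $\PP^n\setminus\{p\}$ and on the tangent directions at $p$. So general translates of a curve through $p$ form a star.
\end{proof}

\begin{rem}
The theorems also apply to the lines in $\PP^{n_1}\times\dots\times\PP^{n_k}$, with all $n_i\geq2$, for any ample $L=\sum a_iH_i$. For the lines in the $i$-th direction, the only non-trivial case of $(**)$ is $D=H_i$, where it reads $1/a_i<n_i/a_i$.
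\end{rem}

\section{Appendix}

\begin{lem}\label{fat}
Let $\cC$ be a free family of curves of genus $g$, with normal bundles of degree $\nu$, and let $r=h^0(C,L^d)$. There is a constant $c_1$ such that, for $1\leq m\leq d/c_1$,
\[
\lambda(m):=h^0(mC,L^d)=\sum_{\alpha\in\mathbb N^{n-1},\ |\alpha|<m}(r-\nu\alpha_{n-1}).
\]
Moreover, if $U\subset V$ has rank $\rho$ on a general curve $C$, then for general $C$ the cokernel of $U\to H^0(mC,L^d)$ has dimension at least
\[
\Big(1-\frac\rho r\Big)\Big(\lambda(m)-\frac{c_1m^{n+1}}d\Big).
\]
\end{lem}

\begin{proof}
Let $\cN$ be the normal bundle of $C=C_t$, and let $\xi_1,\dots,\xi_{n-1}$ be general tangent vectors of $T$ at $t$, viewed as sections of $\cN$. The first $n-2$ span a trivial subbundle $\cN'$. We have $\cN/\cN'=\cO_C(\Delta)$, where $\Delta$ is the divisor of $\xi_1\wedge\dots\wedge\xi_{n-1}$, of degree $\nu$. Filter $\Sym^i\cN^*\otimes L^d$ by the order of vanishing along $\cN'$. The associated graded bundle is $\bigoplus_{|\alpha|=i}L^d(-\alpha_{n-1}\Delta)$. If $c_1$ is large, the summands are non-special for $i<m$. This gives the formula for $\lambda(m)$.

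Let $\Lambda\subset H^0(C,L^d)$ be the image of $U$, of codimension $f=r-\rho$. As $t$ is general, the images of $U$ on nearby curves form a subbundle. Suppose that $F\in U$ vanishes to order $i$ along $C$, with leading form $F_i\in H^0(\Sym^i\cN^*\otimes L^d)$. Along an arc in $T$ with parameter $\tau$ and velocity $\xi$, the restriction of $F$ to the moving curve is $\tau^iF_i(\xi)+O(\tau^{i+1})$. Hence $F_i(\xi)\in\Lambda$. So all these leading forms lie in the kernel of the map
\[
\Phi_i:H^0(\Sym^i\cN^*\otimes L^d)\to\bigoplus_{|\alpha|=i}H^0(C,L^d)/\Lambda
\]
which takes the coefficients of the polynomial $F_i(\sum y_l\xi_l)$ in the variables $y_l$. The cokernel in the statement therefore has dimension at least $\sum_{i<m}\operatorname{rank}\Phi_i$.

Filter the target by $\alpha_{n-1}$. The rank of $\Phi_i$ is at least that of the associated graded map, which is the direct sum of the natural maps
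\[
H^0(C,L^d(-a\Delta))\to H^0(C,L^d)/\Lambda,\qquad a=\alpha_{n-1}.
\]
Such a map has rank $f-f_a$, where
\[
f_a=\dim\big(\Lambda^\perp\cap H^0(C,L^d(-a\Delta))^\perp\big).
\]
If $a\nu=0$ then $f_a=0$. Otherwise make $h=\lfloor(r-g)/(a\nu)\rfloor$ independent general choices of the $\xi_l$. The resulting divisors $\Delta$ are disjoint, by freeness. Since $ha\nu\leq r-g$, the $h$ divisors $a\Delta$ together impose independent conditions on $H^0(C,L^d)$. So their annihilators are in direct sum, and $hf_a\leq f$. It follows that
\[
f-f_a\geq f\Big(1-\frac{a\nu}{r-g-m\nu}\Big)=\frac fr\big(r-a\nu-O(m^2/d)\big).
\]
Now sum over the $O(m^{n-1})$ indices $\alpha$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{pairs} (ii)]
Here $n=3$. Put $b=\binom{m+1}2$.

{\it Step 1. For each curve $C$ of the family there is $Y\in\cH_b$ with $I_C^{m+1}\subset I_Y\subset I_C^m$.}

Let $\Omega\subset(\mathbb A^2)^b$ be the set of $b$-tuples which fail to impose $b$ independent conditions on polynomials of degree at most $m$. General $b-1$ points are independent in degree $m-1$, so their ideal is generated in degrees at most $m$. Hence every projection which forgets one point has finite general fibres on $\Omega$. No hypersurface has this property, so $\Omega$ has codimension at least two.

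By freeness, general tangent vectors $\xi_1,\dots,\xi_b$ of $T$ therefore give a tuple outside $\Omega$ in the normal plane at {\it every} point of $C$. At a general point of $C$ this tuple is also independent in degree $m-1$. Move $C$ along $b$ arcs with these velocities and a common parameter $\tau$. The curves are disjoint for small $\tau\neq0$, and we let $Y$ be the limit of their union.

In local coordinates $(x,z)$, with $x=(x_1,x_2)$ and $C=\{x=0\}$, the curves are $x=\tau(\xi_i(z)+O(\tau))$. Let $|\alpha|=m+1$. By interpolation there is a polynomial $Q$ of degree at most $m$, with coefficients holomorphic in $(z,\tau)$, such that $x^\alpha-\tau^{m+1}Q(x/\tau)$ vanishes on all the curves. Letting $\tau\to0$ we get $x^\alpha\in I_Y$. In the same way $I_C^m\subset I_Y$ at a general point of $C$, and there equality holds because both schemes have multiplicity $b$. Since $I_C^m$ is primary, $I_Y\subset I_C^m$.

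{\it Step 2.} The pairs $(Y,t)$ with $Y\in\cH_b$ and $I_{C_t}^{m+1}\subset I_Y\subset I_{C_t}^m$ form a closed subset of $\cH_b\times T$ which maps onto $T$. Choose a multisection, \'etale over a dense open subset of $T$. Each $Y$ differs from $mC_t$ at finitely many points, and for the chosen $Y$ these points lie in a proper closed subset of $\cC$.

Let $G=C_1\cup C_2\cup C_3$ be a general star, with centre $p$. By Remark \ref{general} we obtain, for $C$ near any of the $C_i$, a holomorphic family $Y(C)$ of schemes as in Step 1 which agree with $mC$ in a fixed neighbourhood of $p$.

{\it Step 3.} Choose coordinates $x,y,z$ at $p$ in which $C_1,C_2,C_3$ are the $x$-, $y$- and $z$-axes. By freeness, move $C_3$ to a curve $C_3(\tau)$ through $(0,\tau,0)$. Its local equations are $x=\phi(z,\tau)$, $y=\tau+\psi(z,\tau)$, with $\phi$ and $\psi$ divisible by $z\tau$. Replacing $x,y$ by $x-\phi$, $y-\psi$ preserves the ideals of $C_1$ and $C_2$, and is the identity for $\tau=0$. So we may assume $\phi=\psi=0$.

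For small $\tau\neq0$, let $Z_\tau$ be defined by the product of the ideals of $Y(C_1)$, $Y(C_2)$ and $Y(C_3(\tau))$. Near $p$ this product is
\[
J_\tau=(y,z)^m(x,z)^m(x,y-\tau)^m .
\]
The support is a chain of three curves with two nodes. We claim that $Z_\tau\in\cH_{3b}$. Move $C_1$ and $C_3(\tau)$ so that both leave $C_2$ to first order. At each node, the two curves sweep out transversal smooth surfaces in the four-dimensional total space. Their ideals $\mathfrak p$, $\mathfrak q$ satisfy $\mathfrak p^m\cap\mathfrak q^m=\mathfrak p^m\mathfrak q^m$. So the limit of the disjoint unions of the three schemes $Y(C)$ is $Z_\tau$, as claimed.

Let $Z\in\cH_{3b}$ be the limit of $Z_\tau$, and define $Z'$ in the same way with $C_1$ and $C_2$ exchanged. Both ideals contain $\prod I_{Y(C_i)}$, and so they contain $I_G^{6m}$. They agree away from $p$. At $p$ they are $J=\lim J_\tau$ and the ideal $J'$ obtained from $J$ by exchanging $x$ and $y$. Thus $Z,Z'$ is a $(3b,\ell_m)$-pair, where $\ell_m$ is the length of $(J+J')/J'$.

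{\it Step 4.} The identity $\tau xz=y\cdot z\cdot x-z\cdot x\cdot(y-\tau)$ shows that $(xz)^m\in J_\tau$ for $\tau\neq0$. Hence $(xz)^m\in J$.

On the other hand, an element of $J_\tau$ vanishes to order $2m$ at $(0,0,0)$ and at $(0,\tau,0)$. So, for $i+l<2m$, its coefficient of $x^iz^l$ is divisible by $(y(y-\tau))^{2m-i-l}$. In the limit, $J$ lies in the ideal spanned by the monomials $x^iy^jz^l$ with $2i+j+2l\geq4m$. Likewise $J'$ lies in the ideal spanned by those with $i+2j+2l\geq4m$.

The monomials $(xz)^mx^iy^jz^l$ with $i+2j+2l<m$ therefore lie in $J$ and are independent modulo $J'$. Their number is at least the volume $m^3/24$ of the corresponding simplex.

Finally let $m=1$, let $I=(xy,yz,zx)$, and let $\mathfrak m$ be the maximal ideal. Then $J$ contains $xz$ and $(y,z)(x,z)(x,y)=\mathfrak mI$, and $J\subset I$. By the bound above, $J=(xz)+\mathfrak mI$. So $J'=(yz)+\mathfrak mI$ and $\ell_1=1$.
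\end{proof}

\end{document}
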